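# Nonlocal Inflation from the Hill-Top to the Exit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study inflation driven by a scalar field whose kinetic operator is a positive superposition of heat kernels, a class containing the operator of the $p$-adic string. For a potential that decreases from a hill-top to zero at infinity, we prove that the coupled Einstein and scalar equations have a solution for all time. No expansion in the field, in derivatives or in slow roll parameters is made. The slow roll parameter $\epsilon$ obeys a bound that is independent of the shape of the potential, so inflation survives even a sheer cliff. We determine the late-time expansion law, and hence when inflation ends. The class includes a form factor that is ghost-free at a hill-top of any given curvature.

## I. Introduction

Infinitely many derivatives can slow a scalar field down. Barnaby, Biswas and Cline found that the $p$-adic tachyon rolls slowly from its maximum even when the naive $\eta$ parameter is enormous [2]. The effect was extended to general form factors in [3,4], and it is the dynamical basis of the scenario reviewed in [1].

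What is known about this effect is approximate, numerical or restricted to special potentials. The solutions of [1–3] come from a truncated series in $e^{\lambda t}$, or from a friction-dominated equation with constant Hubble rate. Lidsey's reduction to a local theory [4] is exact for a quadratic potential. The full nonlinear system has been integrated numerically by Joukovskaya [5] and by Mulryne and Nunes [6]. Special solutions of the scalar equation on suitably chosen backgrounds appear in [7]. Existence theorems are available for the flat space equations [8,9], but we know of none for nonlinear nonlocal inflation with dynamical gravity.

Here we prove such a theorem, following the universe from the de Sitter phase through the end of inflation. We also strengthen the statement about steep potentials. The result of [1–4] concerns the curvature at the maximum. Ours allows arbitrary slope and curvature along the whole descent.

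We define the nonlocal operator by a diffusion equation, as in [5,6]. Schauder's theorem was applied to a flat space string equation by Prokhorenko [9]. Monotone recursions, and the device of truncating and then recentring a front, come from the theory of travelling waves [11]. The observation that lets us include gravity is that a monotone field obeys the null energy condition, while a non-increasing Hubble rate gives strong control of the heat kernel.

## II. A Class of Infinite Order Theories

We use the Lagrangian of [1],

$$
S=\int d^4x\sqrt{-g}\left[\frac{M_p^2}{2}R+\gamma^4\Big(\tfrac12\phi F(\Box)\phi-U(\phi)\Big)\right],\qquad
F(\Box)=\int\big(1-e^{-\sigma\tau\Box}\big)\,\nu(d\sigma). \tag{1}
$$

Here $\nu$ is a probability measure on $[1,\infty)$ with all exponential moments finite, so $F$ is entire. The $p$-adic string has $\nu=\delta_1$. We define $\kappa=\gamma^4\tau/M_p^2$ and use units with $\tau=1$. We write $\sigma_1=F'(0)=\int\sigma\,\nu(d\sigma)$ and fix $\sigma_0$ with $\nu([1,\sigma_0])\ge\frac12$.

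The potential is $C^2$ on $[0,\infty)$ and satisfies

$$
U(0)=U_0,\quad U'(0)=0,\quad U''(0)=-\mu^2<0,\quad U'<0\ \text{ for }\phi>0,\quad U,\,U''\to0\ \text{ as }\phi\to\infty. \tag{2}
$$

No bound is placed on $\mu$, $U'$ or $U''$.

In a flat FRW universe, $\Phi(s,t)=e^{-s\Box}\phi$ is the solution of at most exponential growth of

$$
\Phi_s=\Phi_{tt}+3H(t)\Phi_t,\qquad \Phi(0,t)=\phi(t). \tag{3}
$$

We put $v=\Phi_t$ and often suppress the argument $t$. The equations of motion are

$$
\psi\equiv\int\Phi(\sigma)\,\nu(d\sigma)=\phi-U'(\phi),\qquad 3H^2=\kappa\rho,\qquad \dot H=-\frac\kappa2J . \tag{4}
$$

The stress tensor of a single exponential is given in [12] and in eqs. (11), (13) of the first paper in [6]. Superposing it with weight $\nu$ gives, in units of $\gamma^4$,

$$
J\equiv\rho+P=\int\nu(d\sigma)\int_0^\sigma v(s)v(\sigma-s)\,ds, \tag{5}
$$

$$
\rho=U(\phi)-\tfrac12\phi^2+\tfrac12\phi\psi+\tfrac12\int\nu(d\sigma)\int_0^\sigma\big[v(s)v(\sigma-s)-\Phi(s)\Phi_s(\sigma-s)\big]ds .
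$$

Folding the last integral at $s=\sigma/2$ and integrating by parts, we obtain

$$
\rho=U(\phi)-\tfrac12(\phi-\psi)^2+Q, \tag{6}
$$

$$
Q=\tfrac12\psi^2+\int\nu(d\sigma)\Big\{-\tfrac12\Phi(\sigma/2)^2+\int_0^{\sigma/2}\big[v(s)v(\sigma-s)-\Phi(s)\Phi_s(\sigma-s)\big]ds\Big\}.
$$

This form makes sense even when $\phi$ is discontinuous, and we use it throughout. For fixed $H$, both $J$ and $Q$ are quadratic in $\phi$ and unchanged when a constant is added to $\phi$.

## III. Properties of the Heat Kernel

Let $H$ be locally Lipschitz and non-increasing, with $0\le H\le H_0$. Then $\Phi(s,t)=\mathbb E_t\,\phi(X_s)$, where

$$
dX=3H(X)\,ds+\sqrt2\,dB,\qquad X_0=t .
$$

We need five facts. The letters $c,C$ denote positive constants.

**(a) Positivity.** Raising the drift or the starting point raises the path $X$. If $\phi$ is non-decreasing, then $v(s,t)=\int q_s(t,t')\,d\phi(t')$, where $q_s>0$ is the fundamental solution of $v_s=\partial_t(v_t+3Hv)$. Hence $\dot\psi>0$ and $J>0$ unless $\phi$ is constant. If also $\phi\ge0$, comparison with zero drift gives

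$$
\psi(t)\ge c_0\,\phi(t+1),\qquad c_0=\mathbb P(\sqrt2B_1\ge1). \tag{7}
$$

**(b) Upper bounds.** Suppose $|\phi|\le w$, where $w(t')\le w(t)e^{k|t-t'|}$. Exponential barriers and interior parabolic estimates [13] give

$$
|\Phi|+s^{1/2}|v|+s|\Phi_s|\le Cw(t)e^{Cs},\qquad\text{and so}\qquad |J|+|Q|\le Cw^2 .
$$

The constants depend only on $k$, $H_0$ and $\nu$. (For $\Phi_s$, note that it also solves the heat equation in (3).) Suppose further that $\phi_n\to\phi$ almost everywhere under a common bound $w$, and that $H_n\to H$ locally uniformly. Then the same estimates and dominated convergence show that $\psi,\dot\psi,J,Q$ converge locally uniformly.

**(c) Lower bounds.** Suppose $H\le b$ on $[u-1,\infty)$. Aronson's lower bound for the Dirichlet kernel on $[u-1,u+4]$ [14] gives $q_s(t,t')\ge c$ for $t,t'\in[u,u+3]$ and $\frac14\le s\le\sigma_0$. For non-decreasing $\phi$ and $t\in[u,u+3]$ we therefore have

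$$
\dot\psi(t)\ge c\,[\phi(u+3)-\phi(u)],\qquad J(t)\ge c\,[\phi(u+3)-\phi(u)]^2, \tag{8}
$$

with $c$ depending only on $b$ and $\sigma_0$.

**(d) A bound independent of $H$.** If $\phi$ is non-decreasing and $\phi(t+1)-\phi(t)\le\bar m$ for all $t$, then

$$
v(s,t)\le \bar m\big(1+(4\pi s)^{-1/2}\big). \tag{9}
$$

To see this, drive two copies of $X$, started a distance $\delta$ apart, by opposite noises until they meet [15]. Since $H$ is non-increasing, their separation $Z_s$ is at most $\delta+2\sqrt2B_s$, stopped at zero. Thus $\mathbb EZ_s\le\delta$ and $\mathbb P(Z_s>0)\le\delta/\sqrt{4\pi s}$. When $Z_s>0$ the two values of $\phi$ differ by at most $\bar m(1+Z_s)$. Taking expectations and letting $\delta\to0$ gives (9).

**(e) Positive solutions.** Deny's theorem [16] states that a non-negative continuous solution of $k*g=g$ on $\mathbb R$, with $k$ a positive density, is a positive mixture of the exponentials that solve the same equation. For constant $H$, it follows that a non-negative solution of $\int e^{-\sigma\Box}g\,\nu(d\sigma)=\beta g$ is a mixture of the $e^{\lambda t}$ with real $\lambda$ and

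$$
\int e^{\sigma(\lambda^2+3H\lambda)}\,\nu(d\sigma)=\beta. \tag{10}
$$

## IV. The Effective Potential

For $y\ge0$ define the Moreau-type envelope [17]

$$
\tilde U(y)=\max_{x\ge0}\big[U(x)-\tfrac12(x-y)^2\big],
$$

and let $f(y)$ be the largest maximizer. The function $\tilde U(y)+y^2/2$ is convex with right derivative $f$. So $f$ is non-decreasing and right-continuous, with at most countably many jumps.

We have $f(0)=0$. For $y>0$, conditions (2) force every maximizer $x$ to lie in $(0,y)$. It therefore satisfies

$$
y=x-U'(x),\qquad 0<y-x\le\sqrt{2U_0}, \tag{11}
$$

where the last inequality follows by comparing with the value at $x=y$. In particular $f$ is strictly increasing, and $y$ is its own maximizer only when $y=0$.

By (2) and (11), $f$ is $C^1$ near zero, with $f'(0)=1/(1+\mu^2)$. It is also $C^1$ for large $y$, with $f'\to1$. If $U''<1$ everywhere, $f$ is $C^1$ everywhere.

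Equation (11) shows that the scalar equation in (4) holds whenever

$$
\phi=f(\psi),\qquad\text{and then}\qquad \rho=\tilde U(\psi)+Q. \tag{12}
$$

We now show that if $\phi$ is non-decreasing and non-constant, then on any interval where (12) holds,

$$
\dot\rho=-3HJ . \tag{13}
$$

The derivative of $\tilde U(\psi)+\psi^2/2$ is $\phi\dot\psi=\int\phi\,v(\sigma)\,\nu(d\sigma)$, except at countably many times. In the braces in $Q$, replace the lower limit of integration by $\delta>0$. Using $v_t=\Phi_s-3Hv$, the time derivative of the braces is

$$
-\Phi(\tfrac\sigma2)v(\tfrac\sigma2)+\int_\delta^{\sigma/2}\Big(\frac{d}{ds}\big[\Phi(s)v(\sigma-s)\big]-6Hv(s)v(\sigma-s)\Big)ds
=-\Phi(\delta)v(\sigma-\delta)-6H\int_\delta^{\sigma/2}v(s)v(\sigma-s)\,ds .
$$

Integrate over a time interval and let $\delta\to0$, using (b). The first term cancels $\phi\dot\psi$, and the second gives (13).

## V. Nonlocal Inflation to All Orders

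Let $H_0=\sqrt{\kappa U_0/3}$ and $\epsilon=-\dot H/H^2$. Define $\omega^2>0$ by $F(-\omega^2)=-\mu^2$. Since $\sigma\ge1$, we have $\omega^2\le\ln(1+\mu^2)$.

**Theorem.** *For every $\kappa>0$, every $\nu$ as above and every potential obeying (2), equations (4) have a solution for all $t\in\mathbb R$ with the following properties.*

1. *The field increases strictly from $0$ to $\infty$. The Hubble rate is $C^1$ and decreases strictly from $H_0$ to $0$. If $U''<1$, the field is $C^1$. Otherwise it may jump, but $\rho$ and $P$ are continuous and (4) holds at every time.*

2. *If $-U'/U\to\alpha\in[0,\infty]$ as $\phi\to\infty$, then*
$$
\lim_{t\to\infty}\epsilon=\min\Big(3,\ \frac{\alpha^2}{2\kappa\sigma_1}\Big). \tag{14}
$$
*In particular, inflation ends permanently when $\alpha^2>2\kappa\sigma_1$.*

3. *As $t\to-\infty$, $\dot\phi/\phi\to\lambda$ and $J/\phi^2\to\lambda^2F'(-\omega^2)$, where $\lambda$ is the positive root of $\lambda^2+3H_0\lambda=\omega^2$.*

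4. *If $H_0\ge1$, then at all times*
$$
\epsilon\le C_*\frac{H_0^2}{H^3}, \tag{15}
$$
*where $C_*$ depends only on $\sigma_0$, and not on $U$ or $\kappa$.*

### A. Constructing the Background

We first freeze the field at a value $R>2$ for $t>0$. By Section IV, $\theta=\sup_{0<y\le R}f(y)/y<1$. Choose $\ell>0$ so small that

$$
\theta\int e^{\sigma(\ell^2+3H_0\ell)}\,\nu(d\sigma)\le1 ,
$$

and let $w=R\min(1,e^{\ell t})$.

Let $\mathcal C$ be the set of pairs $(\phi,H)$ with these properties:

- $\phi$ is non-decreasing, $0\le\phi\le w$, and $\phi=R$ for $t>0$.
- $H$ is non-increasing and $\Lambda$-Lipschitz, with values in $[0,H_0]$.

Here $\Lambda=\kappa CR^2/2$, with $C$ the constant bounding $J$ in (b). By the theorems of Helly and Arzelà–Ascoli, $\mathcal C$ is a compact convex subset of $L^1_{\rm loc}(\mathbb R)\times C(\mathbb R)$. Define

$$
\phi_{\rm new}=\begin{cases}f(\psi),&t<0,\\ R,&t\ge0,\end{cases}\qquad
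H_{\rm new}=\Big(H_0-\frac\kappa2\int_{-\infty}^tJ\,dt'\Big)_+ . \tag{16}
$$

This map preserves $\mathcal C$. Indeed, $\phi_{\rm new}$ is non-decreasing by (a), and $f(\psi)\le\psi\le R$. Since $H\le H_0$, comparison gives $\Phi\le Re^{\ell t+s(\ell^2+3H_0\ell)}$, so $f(\psi)\le\theta\psi\le Re^{\ell t}$. The conditions on $H_{\rm new}$ follow from $0\le J\le Cw^2$.

The map is also continuous. For $H_{\rm new}$ this follows from (b) and the integrability of $w^2$ at $-\infty$. For $\phi_{\rm new}$, note that $\psi$ is strictly increasing, so it meets a discontinuity of $f$ at only countably many times.

The Schauder–Tychonoff theorem now gives a fixed point $(\phi_R,H_R)$. Equation (16) implies $\frac{d}{dt}(3H_R^2/\kappa)=-3H_RJ$, including where $H_R=0$. Both $3H_R^2/\kappa$ and $\rho$ tend to $U_0$ as $t\to-\infty$. By (13), the constraint $3H_R^2=\kappa\rho$ holds for all $t<0$.

Next we remove the cutoff. We have $\psi_R(-\infty)=0$ and $\psi_R(0)\ge R/2>1$, so $\psi_R(t_R)=1$ for some $t_R<0$. Comparison with zero drift gives $1\ge R\,\mathbb P(\sqrt2B_1>|t_R|)$, so $t_R\to-\infty$ as $R\to\infty$. Translate time so that $t_R$ becomes the origin. The frozen region then recedes to $+\infty$.

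Equations (7) and (11) give

$$
\phi_R(t+1)\le\big(\phi_R(t)+\sqrt{2U_0}\big)/c_0 ,
$$

and this holds trivially in the frozen region. Since $\phi_R(0)\le1$, we obtain $\phi_R\le Ce^{k\max(t,0)}$ with $C$ and $k$ independent of $R$. By (b), the $H_R$ are then locally uniformly Lipschitz.

Along a subsequence, $\phi_R\to\phi$ almost everywhere and $H_R\to H$ locally uniformly. By (b), $\psi(0)=1$, and $\phi(t)$ is a maximizer for $y=\psi(t)$ at almost every $t$. The field cannot be constant, because $1$ is not its own maximizer. So $\psi$ is strictly increasing and $\phi=f(\psi)$ almost everywhere. We take this as the value of $\phi$ at every $t$.

The constraint $3H^2=\kappa\rho$ passes to the limit everywhere. The equation $\dot H=-\kappa J/2$ passes to the limit wherever $H>0$.

A finite limit of $\phi$ at either end of the time axis is also the limit of $\psi$, so it is its own maximizer and must vanish. Hence $\phi(-\infty)=0$ and $\phi(+\infty)=\infty$. By (b), $Q\to0$ as $t\to-\infty$, and so $H(-\infty)=H_0$.

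To finish part 1 we must show that $H$ tends to zero without reaching it. This requires the late-time behaviour.

### B. The End of Inflation

Let $m(t)=\phi(t+1)-\phi(t)$. Choose $t_0$ such that $f'(\psi(t))\ge\frac12$ for $t\ge t_0$. Integrating $\dot\phi=f'(\psi)\dot\psi$ and using (8) with $b=H_0$ gives

$$
m(t)\ge c\,[m(t-1)+m(t+1)],\qquad t\ge t_0 .
$$

Iterating, and using the boundedness of $\phi$ to the left of $t_0+1$, we find

$$
|\phi(t+r)-\phi(t)|\le C\,m(t)\,e^{k|r|}\qquad\text{for }t\ge t_0,\ r\in\mathbb R . \tag{17}
$$

By (b) and the shift invariance of $Q$, this implies $|Q|\le Cm^2$.

Suppose that $H(\infty)>0$. Then $\int J\,dt<\infty$, so $m\to0$ by (8). Also $0<\tilde U(\psi)\le U(\phi)\to0$. Thus $\rho\to0$, which contradicts the constraint. We conclude that $H(\infty)=0$.

Now take any $t_n\to\infty$ and put $\phi_n(r)=[\phi(t_n+r)-\phi(t_n)]/m(t_n)$. By (17) and Helly's theorem, a subsequence converges almost everywhere to some $\phi_\infty$. By (b), the corresponding $\dot\psi_n$ converge locally uniformly. Since $f'\to1$, the $\dot\phi_n$ converge locally uniformly to the same limit. Therefore

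$$
\dot\phi_\infty=\int e^{\sigma\partial_r^2}\dot\phi_\infty\,\nu(d\sigma).
$$

For $H=0$ and $\beta=1$, the only real root of (10) is zero. By (e), $\dot\phi_\infty$ is constant, and the normalization gives $\phi_\infty(r)=r$. Evaluating (5) and (6) on this function, we obtain

$$
\frac{\dot\psi}{m}\to1,\qquad\frac{J}{m^2}\to\sigma_1,\qquad\frac{Q}{m^2}\to\frac{\sigma_1}{2}\qquad(t\to\infty). \tag{18}
$$

In particular $\rho=\tilde U(\psi)+Q>0$ at late times. Since $H$ is non-increasing, it is positive at all times. This proves part 1.

For part 2, note that if $U''\le\delta$ on $[x,\infty)$, Taylor's formula and $U\ge0$ give $U'(x)^2\le2\delta U(x)$. Hence

$$
\tilde U(\psi)=U(\phi)-\tfrac12U'(\phi)^2=U(\phi)\,(1+o(1)),\qquad \tilde U'(\psi)=U'(\phi).
$$

At late times put $z=\sqrt{Q/\rho}\in(0,1)$, so that $\tilde U/\rho=1-z^2$. By (18),

$$
\epsilon=\frac{3J}{2\rho}=3z^2(1+o(1)).
$$

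Thus $\epsilon$ is bounded, $1/H$ grows at most linearly, and $N=\int H\,dt$ diverges.

We have $d\ln\rho/dN=-2\epsilon$. Since $\sigma_1\dot\psi^2=(2\epsilon H^2/\kappa)(1+o(1))$, we also have $d\ln\tilde U/dN=-2\sqrt{\epsilon\,\hat\epsilon}$, for a function $\hat\epsilon(N)\to\alpha^2/(2\kappa\sigma_1)$. Combining these,

$$
\frac{dz}{dN}=(1-z^2)\,\frac{\sqrt\epsilon}{z}\,\big(\sqrt{\hat\epsilon}-\sqrt\epsilon\,\big).
$$

Let $z_*=\min(1,\alpha/\sqrt{6\kappa\sigma_1})$. At late times, $\operatorname{artanh}z$ increases at a rate bounded away from zero when $z<z_*-\delta$. It decreases at such a rate when $z>z_*+\delta$. So $z\to z_*$, which is (14).

The limit (14) is the familiar attractor of a local field with an exponential potential [18]. For a steep tail, inflation is followed by kination.

### C. Near the Hill-Top

By (2) and (11), $\psi\le C\phi$ at all times. Together with (7) this gives $\phi(t+1)\le C\phi(t)$. For $t_n\to-\infty$, the functions $\phi(t_n+r)/\phi(t_n)$ are therefore bounded by $Ce^{k\max(r,0)}$.

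Since $f$ is $C^1$ near zero, (b) shows that a subsequence converges in $C^1_{\rm loc}$. The limit solves the equation in (e) with $H=H_0$ and $\beta=1+\mu^2$. The real roots of (10) are then the two roots of $\lambda^2+3H_0\lambda=\omega^2$. The limit is non-decreasing, so the negative root does not contribute, and the limit is $e^{\lambda r}$.

For this function $\Phi=e^{\lambda r+\omega^2s}$, and (5) gives $J=\lambda^2F'(-\omega^2)$ at $r=0$. This proves part 3.

When $H_0\gg\omega$ we have $\lambda\simeq|\eta|H_0$ with $\eta=-\omega^2/3H_0^2$. The leading-order solution of [1] is thus the asymptotic behaviour of an exact solution.

### D. Arbitrarily Steep Potentials

We now prove (15). In this subsection $H_0\ge1$, and all constants depend only on $\sigma_0$. By symmetry of the integrand in (5),

$$
J(t)\le2A(t)\sup_{s\ge1/2}v(s,t),\qquad A(t)=\int\nu(d\sigma)\int_0^\sigma v(s,t)\,ds. \tag{19}
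$$

Integrating (3) over $s$ gives $\dot A+3HA=\psi-\phi$. The right side is at most $\sqrt{2U_0}$ by (11), and $A$ is bounded as $t\to-\infty$ by (b). Since $H$ is non-increasing,

$$
A(t)\le\sqrt{2U_0}\int_{-\infty}^te^{-3H(t)(t-t')}dt'=\frac{\sqrt{2U_0}}{3H(t)} . \tag{20}
$$

To bound the other factor in (19), we show that the field cannot move far in unit time:

$$
m(u)\le C\sqrt{U_0}\qquad\text{for all }u. \tag{21}
$$

The idea is that a large increment would dissipate more energy than is available. By part 1 and (13), the available amounts are

$$
\int J\,dt=\frac{2H_0}{\kappa}=\frac{2U_0}{3H_0},\qquad\int3HJ\,dt=U_0 . \tag{22}
$$

If $H(u-1)\le1$, then (8) with $b=1$ gives $J\ge c\,m(u)^2$ on $[u,u+1]$. The first identity in (22) then gives (21).

Suppose instead that $H(u-1)>1$. Let $g$ be the distribution function of $d\phi$ restricted to $(u,u+1]$, which has mass $m=m(u)$. Put $G=e^{-s\Box}g$ and $h=G_t$, so that $0\le h\le v$ by (a). For

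$$
I(s)=\int G(s,t)\,h(\sigma-s,t)\,dt,
$$

equation (3) and integration by parts give $I'(s)=6\int H\,h(s)h(\sigma-s)\,dt$. The end values are $I(\sigma)=\int G(\sigma)\,dg$ and $I(0)=m^2-I(\sigma)$. Therefore

$$
\int3H\int_0^\sigma h(s)h(\sigma-s)\,ds\,dt=\iint\Big[\mathbb P_t(X_\sigma\ge t')-\tfrac12\Big]dg(t)\,dg(t'). \tag{23}
$$

For zero drift the bracket is antisymmetric in $t$ and $t'$, and the right side vanishes. Our Hubble rate is at least $\hat H(x)=\min\{1,(u-1-x)_+\}$. Replacing zero by $\hat H$ strictly increases $\mathbb P_t(X_\sigma\ge t')$, by the strong maximum principle. The increase is continuous on the compact set $t,t'\in[u,u+1]$, $1\le\sigma\le\sigma_0$. It is therefore at least some $c>0$, which is independent of $u$ by translation.

So (23) is at least $cm^2$ for $\sigma\le\sigma_0$. Averaging over $\nu$ and using the second identity in (22) gives $U_0\ge cm^2/2$. This completes the proof of (21).

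Now (9) and (21) give $v\le C\sqrt{U_0}$ for $s\ge\frac12$. With (19) and (20) we obtain $J\le CU_0/H$. Hence

$$
\epsilon=\frac{\kappa J}{2H^2}\le C_*\frac{H_0^2}{H^3},
$$

and the theorem is proved.

Restoring units, the bound reads $\epsilon\le C_*H_0^2/(\sqrt\tau H^3)$. Whatever the potential, inflation continues at least until

$$
\frac{\rho}{U_0}\le\Big(\frac{C_*}{H_0\sqrt\tau}\Big)^{2/3}.
$$

The number of e-foldings between Hubble rates $H_a>H_b$ is at least $\sqrt\tau\,(H_a^3-H_b^3)/(3C_*H_0^2)$.

The local truncation $F\simeq\sigma_1\Box$ has no such bound. Let $U$ fall from $U_0$ to nearly zero over a range $\Delta\phi$. A local field loses at most $3H_0\sqrt{2\sigma_1U_0}\,\Delta\phi$ to friction while crossing it. As $\Delta\phi\to0$, it reaches $\epsilon\simeq3$ while $H\simeq H_0$. On the same cliff, the nonlocal solution has $\epsilon\le8C_*/(H_0\sqrt\tau)$ for as long as $H\ge H_0/2$.

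### E. Example: The $p$-adic Tachyon

Take $\nu=\delta_1$ and $\tau=\ln p/2m_s^2$. Write $T=1-\phi$ and $U=\frac12T^2-T^{p+1}/(p+1)$. The scalar equation becomes $p^{-\Box/2m_s^2}T=T^p$.

The minimum at $T=0$ violates (2), and this is a real obstruction to monotone solutions. If $T>0$ is non-increasing on all of $\mathbb R$ and $0\le H\le H_0$, then

$$
T(t)^p\ge T(t)\,\mathbb P_t(X_1\le t)\ge c\,T(t),
$$

so $T$ cannot tend to zero. This extends a flat space observation of Moeller and Zwiebach [10].

We may, however, keep the $p$-adic potential on $T_c\le T\le1$, for any $T_c>0$, and attach a decaying tail beyond it. Because $U'^2<2U$ at $T_c$, the tail can be chosen with $U''<1$. The theorem then gives a $C^1$ solution for every $p$ and every coupling. It satisfies the $p$-adic equation exactly while $T\ge T_c$, and the constant $C_*$ is independent of $p$, $T_c$ and the tail.

Part 3 gives $\omega^2=2m_s^2$ in physical units and $H_0-H\sim\frac14\kappa p\lambda\phi^2$. These agree with eqs. (4.17) and (4.26) of [2].

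In [2] the end of inflation was identified with the point where $\rho$ begins to fall appreciably. For our solutions with $H_0\sqrt\tau\gg1$, the bound (15) shows that inflation continues well past that point.

### F. Example: A Ghost-Free Form Factor

The perturbative stability condition of [1] requires $F(z)+\mu^2=\Gamma(z)(z+\omega^2)$, with $\Gamma$ entire and free of zeros. The $p$-adic operator fails this test, since $p-e^{-z}$ has infinitely many complex zeros. Our class contains an operator that passes it. Let

$$
\mathcal G(z)=z\,e^{-\mathrm{Ein}\,z},\qquad\mathrm{Ein}\,z=\int_0^z\frac{1-e^{-x}}{x}\,dx .
$$

Form factors built from $\mathrm{Ein}$, with different signs, were used by Kuz'min and Tomboulis [19].

The Dickman function $\varrho$ satisfies $0<\varrho(s)\le1/s!$ and has Laplace transform $e^{\gamma_E-\mathrm{Ein}\,z}$, where $\gamma_E$ is Euler's constant [20]. Hence

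$$
\mathcal G'(z)=e^{-z-\mathrm{Ein}\,z}=e^{-\gamma_E}\int_1^\infty\varrho(\sigma-1)\,e^{-\sigma z}\,d\sigma .
$$

For any $\omega^2>0$, it follows that

$$
F(z)=\frac{\mathcal G(z+\omega^2)-\mathcal G(\omega^2)}{e^{-\gamma_E}-\mathcal G(\omega^2)} \tag{24}
$$

has the form (1), with $\nu(d\sigma)\propto\varrho(\sigma-1)\,e^{-\omega^2\sigma}\,d\sigma/\sigma$.

For real $x>0$ we have $\mathcal G(x)=e^{-\gamma_E-E_1(x)}$, with $E_1$ the exponential integral. So $F+\mu^2$ is a constant multiple of $\mathcal G(z+\omega^2)$ exactly when

$$
E_1(\omega^2)=\ln(1+\mu^{-2}).
$$

This equation has one solution for every $\mu$, and $\omega^2\sim\ln\mu^2$ for large $\mu$. With this choice the propagator at the hill-top has a single pole, with positive residue.

At $\omega=0$ we have $\nu([1,2])=\ln2>\frac12$, and raising $\omega$ moves weight towards smaller $\sigma$. We can therefore take $\sigma_0=2$ for the whole family, so $C_*$ is again independent of the steepness.

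## VI. Conclusions

We have shown that nonlocal inflation exists as an exact solution of the Einstein equations, for every form factor of type (1) and every potential obeying (2). The solution begins in de Sitter space, obeys the null energy condition throughout, and exits inflation when the tail of the potential is steep enough. If $H_0\sqrt\tau$ is large, $\epsilon$ stays small until most of the vacuum energy has been spent, however abruptly the potential falls.

Several questions remain open. We have not proved uniqueness or nonlinear stability, computed the best constant $C_*$, or studied inhomogeneous perturbations. We do not claim that our solution equals the sum of the series in [1–3]; only the leading behaviour has been matched. The operator (24) is shown to be ghost-free at the hill-top only. Finally, the proof relies on monotonicity. It does not cover oscillations about a minimum, such as those found numerically in [6], or the kinetic operator of cubic string field theory.

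## References

1. N. Barnaby, *Nonlocal Inflation*, arXiv:0811.0814.
2. N. Barnaby, T. Biswas and J. M. Cline, JHEP 0704, 056 (2007), hep-th/0612230.
3. N. Barnaby and J. M. Cline, JCAP 0707, 017 (2007).
4. J. E. Lidsey, Phys. Rev. D 76, 043511 (2007), hep-th/0703007.
5. L. Joukovskaya, Phys. Rev. D 76, 105007 (2007), arXiv:0707.1545; arXiv:0807.2065.
6. D. J. Mulryne and N. J. Nunes, arXiv:0805.0449; N. J. Nunes and D. J. Mulryne, arXiv:0810.5471.
7. G. Calcagni and G. Nardelli, arXiv:0904.4245; S. Yu. Vernov, arXiv:1005.5007.
8. V. S. Vladimirov and Ya. I. Volovich, Theor. Math. Phys. 138, 297 (2004); L. Joukovskaya, arXiv:0708.0642; Kh. A. Khachatryan, Izv. Math. 82, 407 (2018).
9. D. V. Prokhorenko, math-ph/0611068.
10. N. Moeller and B. Zwiebach, JHEP 0210, 034 (2002), hep-th/0207107.
11. H. F. Weinberger, SIAM J. Math. Anal. 13, 353 (1982); H. Berestycki, B. Nicolaenko and B. Scheurer, SIAM J. Math. Anal. 16, 1207 (1985).
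12. H. Yang, JHEP 0211, 007 (2002), hep-th/0209197.
13. O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, *Linear and Quasilinear Equations of Parabolic Type* (AMS, 1968), Chs. III–IV.
14. D. G. Aronson, Ann. Scuola Norm. Sup. Pisa 22, 607 (1968).
15. T. Lindvall and L. C. G. Rogers, Ann. Probab. 14, 860 (1986).
16. J. Deny, *Sur l'équation de convolution $\mu=\mu*\sigma$*, Séminaire Brelot–Choquet–Deny 4 (1959–60), no. 5.
17. J.-J. Moreau, Bull. Soc. Math. France 93, 273 (1965).
18. E. J. Copeland, A. R. Liddle and D. Wands, Phys. Rev. D 57, 4686 (1998).
19. Yu. V. Kuz'min, Sov. J. Nucl. Phys. 50, 1011 (1989); E. T. Tomboulis, hep-th/9702146.
20. G. Tenenbaum, *Introduction to Analytic and Probabilistic Number Theory*, Ch. III.5.
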